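\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\G}{\mathbf{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\e}{\varepsilon}
\newcommand{\QI}{\mathcal{QI}}
\newcommand{\Comm}{\mathrm{Comm}_{\mathrm{Aut}(G_S)}}

\title{Density and the quasi-isometries of\\ rank one $S$-arithmetic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wortman's theorem that quasi-isometries of rank one $S$-arithmetic lattices with a nonarchimedean factor are at bounded distance from commensurators. The lattice is dense in the identity component of its archimedean factor, and a continuous function on a connected space that takes finitely many values on a dense set is constant. This observation replaces all the rigidity theorems for non-cocompact lattices used in the original proof.
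\end{abstract}

\section{Introduction}

Fix a number field $K$ with ring of integers $\Oo$, and a finite set $S$ of places that contains the set $V_K^\infty$ of archimedean places. Write $\Oo_S$ for the ring of $S$-integers. Let $\G$ be a connected non-commutative absolutely simple $K$-group, and put $\Gamma=\G(\Oo_S)$. As in \cite{W1}, a simple group has trivial center. (An almost simple group is to be replaced by its adjoint group, as in \cite{W2}. This does not change the quasi-isometry type of $\Gamma$.)

\subsection{Commensurators}

Set $G_v=\G(K_v)$, and $G_T=\prod_{v\in T}G_v$ for $T\subseteq S$. Embedded diagonally, $\Gamma$ is a lattice in $G_S$. The group $\Comm(\Gamma)$ consists of the topological automorphisms $\theta$ of $G_S$ for which $\Gamma\cap\theta(\Gamma)$ has finite index in $\Gamma$ and in $\theta(\Gamma)$.

\subsection{Quasi-isometry groups}

A map $\phi$ between metric spaces is an $(L,C)$ \emph{quasi-isometry} if its image is coarsely dense and
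$$L^{-1}d(x,y)-C\leq d(\phi(x),\phi(y))\leq L\,d(x,y)+C$$
for all $x,y$. Two maps are \emph{equivalent} if they are a bounded distance apart. When $\Gamma$ is finitely generated, the classes of its self-quasi-isometries in a word metric form a group $\QI(\Gamma)$. A commensurator restricts to an isomorphism between finite index subgroups of $\Gamma$, so there is a natural homomorphism $\Comm(\Gamma)\to\QI(\Gamma)$.

\subsection{Main result}

We give a new proof of the main theorem of \cite{W1}.

\begin{thm}[Wortman]\label{t:main}
If $\mathrm{rank}_K(\G)=1$ and $S\neq V_K^\infty$, then the natural homomorphism
$$\Comm(\G(\Oo_S))\longrightarrow\QI(\G(\Oo_S))$$
is an isomorphism.
\end{thm}

Before \cite{W1}, Taback had treated $\mathbf{PGL_2}(\mathbb{Z}[1/p])$ \cite{Ta}, and Wortman had treated the case in which no $G_v$ has rank one \cite{W2}.

The proof in \cite{W1} first quotes \cite{W2} and \cite{Es} to split a quasi-isometry into factors. It then has two cases. For $\mathbf{PGL_2}$ over $\mathbb{Q}$ it reduces to Taback's theorem. For other groups it applies the quasi-isometric rigidity of $\G(\Oo)$, due to Schwartz, Farb--Schwartz and Eskin \cite{S1,FS,S2,Es}. It then studies horoballs in the product of a symmetric space and a tree, and ends with a result of \cite{W2} that rests on Ratner's theorem.

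The proof below treats all $\G$ together and uses none of these results. Beyond classical theory, it uses the work of Kleiner--Leeb on symmetric spaces and buildings \cite{KL} and the theorem of Lubotzky--Mozes--Raghunathan \cite{LMR}. Both also underlie the original proof.

\subsection{Function fields}

Wortman notes that his argument covers certain groups over function fields as well. Ours needs an archimedean place, and says nothing about them.

\subsection{Outline of the proof and the paper}

Section~\ref{s:proof} starts from the splitting into factors, as \cite{W1} does, and proves the theorem. A quasi-isometry induces a map on cusps that sends each $\Gamma$-orbit of tuples of cusps into finitely many $\Gamma$-orbits. By density and connectedness, its archimedean part is then equivalent to an isometry. The same finiteness shows that the entire quasi-isometry is equivalent to conjugation by that isometry, so the building factors need no separate analysis.

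Section~\ref{s:split} is a direct proof of the splitting. A reader who accepts the splitting from the literature can omit it.

\subsection{Acknowledgements}

Several ingredients are borrowed. Following horoballs under a quasi-isometry is an idea of Schwartz \cite{S1}. Viewing the fibers over the buildings as copies of $\G(\Oo)$ comes from \cite{W1}. In Section~\ref{s:split}, the use of generic flats is due to Eskin \cite{Es}, and their use in asymptotic cones, together with flats that branch from them, is due to Dru\c{t}u \cite{Dr}; see also Fisher--Nguyen \cite{FN}. Discarding a set of codimension two is a device of Fisher--Whyte \cite{FW}, which Nguyen used to split quasi-isometric embeddings of real lattices \cite{Ng}. The passage from cones to bounded distances is modeled on \cite{KL} and \cite{KKL}. The main new steps are Lemma~\ref{l:cusps}(ii) and its two applications, Lemmas~\ref{l:isom} and~\ref{l:virtual}.

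\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Assume the hypotheses of the theorem, and let $\phi:\Gamma\to\Gamma$ be a quasi-isometry. Changing one value, we arrange that $\phi(1)=1$.

\subsection{Geometric models}

Let $X_v$ be the symmetric space or Euclidean building of $G_v$, and let $X=\prod_{v\in S}X_v$. Each $X_v$ is irreducible and has positive rank. Symmetric spaces carry their Killing metrics, so that homotheties between them are isometries. Grouping the archimedean and the nonarchimedean places gives
$$G_S=G_\infty\times G_\fin,\qquad X=X_\infty\times X_\fin.$$
A superscript $0$ denotes the identity component of a Lie group.

The group $\Lambda=\G(\Oo)$ consists of the elements of $\Gamma$ that project into a certain compact open subgroup of $G_\fin$. Choose a basepoint $o=(o_v)=(o_\infty,o_\fin)$ with $o_\fin$ fixed by that subgroup. We use three known facts.

\begin{itemize}
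\item[(F1)] \emph{Strong approximation} (\cite[Theorem 7.12]{PR}, applied to the simply connected cover of $\G$). If $T\subsetneq S$, then the closure in $G_T$ of a finite index subgroup of $\Gamma$ is open and has finite index. In particular, its closure in $G_\infty$ contains $G_\infty^0$.

\item[(F2)] \emph{Reduction theory in $K$-rank one} (\cite[\S17]{Bo}, \cite{Le}). The proper $K$-parabolic subgroups $\mathbf{P}$ determine a $\G(K)$-invariant set $\Cc\subseteq\partial X_\infty$ of \emph{cusps}, with stabilizers $\prod_{v\in V_K^\infty}\mathbf{P}(K_v)$. There is a locally finite $\Lambda$-invariant family of disjoint open horoballs $\Hh_\xi$, one centered at each $\xi\in\Cc$, such that $\Lambda$ acts cocompactly on the complement $\Omega$ of their union.

\item[(F3)] \emph{Kleiner--Leeb} \cite[Theorem 1.1.3]{KL}. If $X_v$ is a symmetric space of rank at least two, then every quasi-isometry $X_v\to X_w$ is equivalent to a homothety.
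\end{itemize}

By (F2), no $G_v^0$ with $v\in V_K^\infty$ fixes a cusp. So a cusp $\xi$ has a component $\xi_v\in\partial X_v$ for every such $v$. A horoball centered at $\xi$ meets each slice parallel to $X_v$ in a horoball centered at $\xi_v$.

\subsection{Splitting $\phi$ into factors}

The following is proved in Section~\ref{s:split}.

\begin{prop}\label{p:split}
There are a permutation $\tau$ of $S$ and quasi-isometries $\phi_v:X_v\to X_{\tau v}$ such that, for all $v\in S$,
\begin{equation}\label{e:split}
\sup_{\gamma\in\Gamma}d\big(\phi_v(\gamma o_v),\,\phi(\gamma)o_{\tau v}\big)<\infty .
\end{equation}
\end{prop}

If $v$ is archimedean, then so is $\tau v$. In higher rank this follows from (F3). In rank one, $X_{\tau v}$ is Gromov hyperbolic with connected boundary, so it too is a rank one symmetric space. The $\phi_v$ therefore assemble into quasi-isometries $\phi_\infty$ of $X_\infty$ and $\phi_\fin$ of $X_\fin$.

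\subsection{The map on cusps}

\begin{lemma}\label{l:cusps}
There is a map $f:\Cc\to\Cc$ such that for every cusp $\xi$:
\begin{itemize}
\item[(i)] $\phi_\infty$ carries each horoball centered at $\xi$ into a horoball centered at $f(\xi)$;
\item[(ii)] the set $\{\,\phi(\gamma)^{-1}f(\gamma\xi)\mid\gamma\in\Gamma\,\}$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$ put $\psi_\gamma=\phi(\gamma)^{-1}\circ\phi_\infty\circ\gamma$. All bounds below are independent of $\gamma$. The maps $\psi_\gamma$ are $(L,C)$ quasi-isometries of $X_\infty$, and by \eqref{e:split} they move $o_\infty$ a bounded distance.

We claim that $\Lambda o_\infty$ lies in a bounded neighborhood of $\psi_\gamma(\Lambda o_\infty)$. Given $\lambda\in\Lambda$, choose $\eta\in\Gamma$ with $\phi(\gamma\eta)$ boundedly close to $\phi(\gamma)\lambda$. Since $\lambda$ fixes $o_\fin$ and $\phi_\fin$ is a quasi-isometry, \eqref{e:split} shows that $d(\eta o_\fin,o_\fin)$ is bounded. Thus $\eta$ lies in a fixed finite union of cosets $\Lambda\eta_i$, and $\eta o_\infty$ is boundedly close to $\Lambda o_\infty$. By \eqref{e:split} again, $\psi_\gamma(\eta o_\infty)$ is boundedly close to $\lambda o_\infty$. This proves the claim.

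As $\Omega$ is at finite Hausdorff distance from $\Lambda o_\infty$, there is a constant $C'$ with
\begin{equation}\label{e:deep}
d(\psi_\gamma(x),\Omega)\geq L^{-1}d(x,\Omega)-C'\qquad\text{for all }x\in X_\infty .
\end{equation}
Let $\Hh'_\xi\subseteq\Hh_\xi$ be the smaller horoball on which the right side exceeds $L+C$. Points of $\Hh'_\xi$ within distance $1$ of each other have images joined by a geodesic that misses $\Omega$. Since $\Hh'_\xi$ is convex, there is a single cusp $\zeta(\gamma,\xi)$ with
$$\psi_\gamma(\Hh'_\xi)\subseteq\Hh_{\zeta(\gamma,\xi)}.$$
Concentric horoballs are at finite Hausdorff distance. Hence $\phi_\infty$ carries every horoball centered at $\gamma\xi$ into one centered at $\phi(\gamma)\zeta(\gamma,\xi)$.

In particular, $f(\xi)=\zeta(1,\xi)$ satisfies (i). No other cusp does, because by \eqref{e:deep} the set $\phi_\infty(\Hh'_\xi)$ reaches arbitrarily deep into $\Hh_{f(\xi)}$. It follows that
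$$\phi(\gamma)^{-1}f(\gamma\xi)=\zeta(\gamma,\xi).$$
Finally, fix $x\in\Hh'_\xi$. The points $\psi_\gamma(x)$ form a bounded set, which meets only finitely many of the horoballs $\Hh_\zeta$. This proves (ii).
\end{proof}

\subsection{An example}

The next step is easiest to see for $\Gamma=\mathbf{PGL_2}(\mathbb{Z}[1/m])$ with $m>1$. Here $\Cc=\mathbb{P}^1(\mathbb{Q})$, and $f$ extends to the boundary homeomorphism of $\phi_\infty:\mathbb{H}^2\to\mathbb{H}^2$. For distinct cusps $\xi_1,\dots,\xi_4$, the cross-ratio
$$[\,f(g\xi_1),f(g\xi_2),f(g\xi_3),f(g\xi_4)\,]$$
is a continuous function of $g\in\mathrm{PSL}_2(\mathbb{R})$. By Lemma~\ref{l:cusps}(ii) it takes finitely many values on the dense subgroup $\mathrm{PSL}_2(\mathbb{Z}[1/m])$, so it is constant. Thus every $fgf^{-1}$ preserves cross-ratios, and this forces $f$ to be a M\"obius transformation. In general we use the orbit of a tuple in place of its cross-ratio.

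\subsection{The archimedean part is an isometry}

\begin{lemma}\label{l:isom}
The map $\phi_\infty$ is equivalent to an isometry $\alpha$ of $X_\infty$, and $f(\xi)=\alpha\xi$ for every cusp $\xi$.
\end{lemma}

\begin{proof}
By (F3) we need only consider an archimedean factor $X_v$ of rank one. Let $w=\tau v$, and let $f_v:\partial X_v\to\partial X_w$ be the boundary homeomorphism of $\phi_v$. In rank one, a horoball accumulates at infinity only at its center. So Lemma~\ref{l:cusps}(i), restricted to a slice, gives $f_v(\xi_v)=f(\xi)_w$. The set $\Cc_v=\{\xi_v\mid\xi\in\Cc\}$ is $\Gamma$-invariant, hence dense in $\partial X_v$ by (F1).

Take distinct points $x_1,\dots,x_n\in\Cc_v$ with $n\geq3$. The group $G_w$ acts properly on the space $Y_n$ of $n$-tuples of distinct points of $\partial X_w$, so $G_w\backslash Y_n$ is Hausdorff. The continuous map
$$G_v\to G_w\backslash Y_n,\qquad g\mapsto G_w\cdot\big(f_v(gx_1),\dots,f_v(gx_n)\big)$$
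takes finitely many values on $\Gamma$, by Lemma~\ref{l:cusps}(ii). It then takes finitely many values on the closure of $\Gamma$, so it is constant on the connected group $G_v^0$.

Thus for $g\in G_v^0$, the set of $h\in G_w$ with $f_v(gx_i)=hf_v(x_i)$ for all $i$ is nonempty. It is compact by properness. Intersecting these sets as the tuple exhausts $\Cc_v$, we obtain $h\in G_w$ with $f_v\,g\,f_v^{-1}=h$ on $\partial X_w$.

Since $G_w$ embeds topologically in $\mathrm{Homeo}(\partial X_w)$, conjugation by $f_v$ is a continuous homomorphism $G_v^0\to G_w^0$. The same argument for a quasi-inverse of $\phi$ shows that it is an isomorphism. It is therefore induced by an isometry $\alpha_v:X_v\to X_w$. Now $\alpha_v^{-1}f_v$ commutes with $G_v^0$, and each point of $\partial X_v$ is the only fixed point of its stabilizer. So $\alpha_v$ and $\phi_v$ have the same boundary map, and they are equivalent by the Morse lemma.

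This gives $\alpha$. By Lemma~\ref{l:cusps}(i), the horoball $\alpha\Hh_\xi$ lies in a horoball centered at $f(\xi)$. Nested horoballs have the same center, as one sees in a flat whose boundary contains both centers. Hence $\alpha\xi=f(\xi)$.
\end{proof}

\subsection{The quasi-isometry is a commensurator}

Since $\G$ has trivial center, we may regard $\Gamma\leq G_\infty$ as subgroups of the Lie group $\mathrm{Isom}(X_\infty)=\mathrm{Aut}(\mathrm{Lie}\,G_\infty)$.

\begin{lemma}\label{l:virtual}
The map $\theta(\gamma)=\alpha\gamma\alpha^{-1}$ restricts to an isomorphism $\Gamma_1\to\Gamma_2$ between finite index subgroups of $\Gamma$, and this isomorphism is equivalent to $\phi|_{\Gamma_1}$.
\end{lemma}

\begin{proof}
Consider the group of isometries that fix every cusp. Its Lie algebra is normalized by $\Gamma$, so it is an ideal by (F1). It is zero, since no $G_v^0$ fixes a cusp. By finite dimensionality, some finite set of cusps $\xi_1,\dots,\xi_n$ already has a discrete pointwise stabilizer $D\leq\mathrm{Isom}(X_\infty)$.

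Put $\beta_\gamma=\phi(\gamma)^{-1}\alpha\gamma$. By Lemmas~\ref{l:cusps}(ii) and~\ref{l:isom}, each $\beta_\gamma\xi_i$ takes finitely many values, so the $\beta_\gamma$ lie in finitely many cosets of $D$. They also move $o_\infty$ a bounded distance. Hence there are only finitely many $\beta_\gamma$, and so
$$\phi(\gamma)^{-1}\theta(\gamma)=\beta_\gamma\alpha^{-1}$$
takes finitely many values.

Thus $\theta(\Gamma)$ is covered by finitely many cosets of $\Gamma$, which means that $\Gamma_1=\Gamma\cap\theta^{-1}(\Gamma)$ has finite index in $\Gamma$. The same formula shows that $\theta$ and $\phi$ are equivalent on $\Gamma_1$. As $\phi$ is a quasi-isometry, $\Gamma_2=\theta(\Gamma_1)$ is coarsely dense in $\Gamma$, so it has finite index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For surjectivity, we extend $\theta:\Gamma_1\to\Gamma_2$ to $G_S$. Let $\mathbf{H}=R_{K/\mathbb{Q}}\G$, an adjoint group with $\mathbf{H}(\mathbb{R})=G_\infty$. Conjugation by $\alpha$ is an $\mathbb{R}$-automorphism of $\mathbf{H}$. It carries the Zariski dense subgroup $\Gamma_1\leq\mathbf{H}(\mathbb{Q})$ into $\mathbf{H}(\mathbb{Q})$, so it is defined over $\mathbb{Q}$. For each prime $p$ it therefore acts on $\mathbf{H}(\mathbb{Q}_p)=\prod_{w|p}G_w$ and permutes the factors. For $i=1,2$, the group $\Gamma_i$ is unbounded in $G_w$ exactly when $w\in S$. So the factors with $w\in S$ are permuted among themselves, and we obtain an automorphism of $G_S$ that extends $\theta$. It is a commensurator that represents $\phi$.

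For injectivity, let $\theta\in\Comm(\Gamma)$ be trivial in $\QI(\Gamma)$. Then $\gamma^{-1}\theta(\gamma)$ takes finitely many values on a finite index subgroup of $\Gamma$. The fibers of this function are cosets of the subgroup fixed by $\theta$, so $\theta$ fixes a finite index subgroup $\Delta\leq\Gamma$ pointwise. Next, $\theta$ preserves the identity component $G_\infty^0$ of $G_S$, its centralizer $G_\fin$, and the centralizer $G_\infty$ of $G_\fin$. So it fixes both projections of $\Delta$ pointwise. By (F1), it is the identity on an open normal subgroup $N$ of $G_S$. Then $g^{-1}\theta(g)$ centralizes $N$ for every $g\in G_S$. Open subgroups of $G_v$ are Zariski dense and $\G$ has trivial center, so $\theta(g)=g$.
\end{proof}

\section{Generic flats and the splitting into factors}\label{s:split}

This section proves Proposition~\ref{p:split}. From Section~\ref{s:proof} it uses only the notation and (F1). We write $|x|=d(o,x)$ and $\delta(x)=d(x,\Gamma o)$ for $x\in X$, and $d_v$ for the distance between $v$-coordinates. Asymptotic cones are taken along a fixed nonprincipal ultrafilter $\omega$. We need three more known facts.

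\begin{itemize}
\item[(F4)] The orbit map $\Gamma\to X$ is a quasi-isometric embedding, since $X$ has rank at least two \cite{LMR}.

\item[(F5)] The part of $\Lambda\backslash X_\infty$ at distance more than $t$ from the basepoint has volume $O(e^{-ct})$ for some $c>0$ \cite[\S5]{KM}.

\item[(F6)] (\cite[\S\S4.4, 5, 6.2]{KL}.) An asymptotic cone $Z$ of $X$, or of a factor of $X$, is a Euclidean building with the same finite Weyl group. Any two Weyl chambers with a common tip lie, near that tip, in one apartment. If $Z$ has rank $r$, if $\Psi:\mathbb{R}^r\to Z$ is a bilipschitz embedding, and if $q=\Psi(p)$, then:
\begin{itemize}
\item[(a)] near $q$, the image of $\Psi$ is a finite union of Weyl chambers with tip $q$;
\item[(b)] the restriction of $\Psi$ to a round sphere enclosing $p$ is not null-homotopic in $Z-\{q\}$.
\end{itemize}
\end{itemize}

Define $\Phi:X\to X$ by $\Phi(x)=\phi(\gamma)o$, where $\gamma o$ is an orbit point nearest to $x$. By (F4) there is a constant $L\geq1$ such that
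\begin{equation}\label{e:Phi}
L^{-1}d(x,y)-\rho\leq d(\Phi(x),\Phi(y))\leq L\,d(x,y)+\rho,
\end{equation}
where $\rho=L(1+\delta(x)+\delta(y))$.

\subsection{Good flats}

Fix a maximal flat $F=\prod F_v$ through $o$. We regard it as a vector space with origin $o$ and subspaces $F_v$. Let $r\geq2$ be its dimension and $W$ its finite Weyl group. The $F_v$ are the irreducible summands for $W$. Let $A\cong\mathbb{Z}^r$ be a subgroup of $G_S$ that acts on $F$ as a lattice of translations.

A \emph{wall} is any translate of a reflecting hyperplane of $W$. For each reflecting hyperplane $M$, choose a maximal flat $F_M$ with $\partial F_M\cap\partial F=\partial M$. (The parallel set of $M$ is the product of $M$ with a rank one space. Take a geodesic in that space that shares no end with the one given by $F$.) Let $E$ be the union of $F$ and the finitely many flats $F_M$.

Call $g\in G_S$ \emph{$C$-good} if
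$$\delta(gaz)\leq C+\sqrt{|ao|+|z|}\qquad\text{for all }a\in A\text{ and }z\in E,$$
and \emph{good} if it is $C$-good for some $C$. These conditions are invariant under left multiplication by $\Gamma$.

\begin{lemma}\label{l:good}
Almost every element of $G_S$ is good.
\end{lemma}

\begin{proof}
By (F1), $G_S=\Gamma\cdot(G_\infty\times Q)$ for a compact set $Q\subseteq G_\fin$ with $\Lambda Q=Q$. For $g\in G_\infty\times Q$ we have $\delta(go)\leq d(go_\infty,\Lambda o_\infty)+O(1)$. So by (F5), the set of points $\Gamma g\in\Gamma\backslash G_S$ with $\delta(go)>t$ has measure $O(e^{-ct})$. The measure is right invariant, so the same bound holds with $o$ replaced by any point of $G_So$.

Choose a uniformly discrete set $E'\subseteq G_So$ at finite Hausdorff distance from $E$. Since $A$ and $E'$ have polynomial growth,
$$\sum_{a\in A,\;z\in E'}e^{-c\sqrt{|ao|+|z|}}<\infty .$$
The lemma follows from the Borel--Cantelli lemma, as $\delta$ is $1$-Lipschitz.
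\end{proof}

\subsection{Splitting in asymptotic cones}

Let $g_n$ be $C$-good for a fixed $C$, and let $t_n\to\infty$. Let $Z=\prod Z_v$ be the cone of $X$ with scales $t_n$ and basepoints $\Phi(g_no)$. By \eqref{e:Phi}, the formula
$$\Psi(z)=[\Phi(g_n(t_nz))]$$
defines an $L$-bilipschitz embedding $\Psi:F\to Z$. We call it the \emph{limit} of $(g_n,t_n)$. It \emph{splits along} a permutation $\tau$ of $S$ if, for every $v$, its coordinate $\Psi_{\tau v}(z)$ depends only on $z_v$. In that case $\Psi_{\tau v}$ is $L$-bilipschitz on $F_v$, and the other coordinates are constant on $F_v$.

\begin{lemma}\label{l:cone}
Every limit splits along a permutation that preserves the ranks of the factors.
\end{lemma}

\begin{proof}
Consider a wall $p+M$, and choose $a_n\in A$ with $(a_no)/t_n\to p$. Rays with different endpoints diverge linearly. So in the cone of $X$ based at $o$, the flats $a_nF_M$ converge to a flat that meets $F$ exactly in $p+M$. By goodness and \eqref{e:Phi}, $\Psi$ extends to a bilipschitz embedding of the union of these two flats. Apply (F6a) to both. It follows that, near $\Psi(p)$, the set $\Psi(p+M)$ is a union of faces of the chambers that make up $\Psi(F)$. These faces are proper, by dimension.

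Call $p\in F$ \emph{regular} if $\Psi$ maps a neighborhood of $p$ into an apartment. Since $\Psi(F)$ is a manifold, each codimension one face in (F6a) belongs to exactly two of the chambers, and these two lie locally in an apartment. So nonregular points map into faces of codimension at least two. They form a closed set $\Sigma\subseteq F$ of Hausdorff dimension at most $r-2$. In particular, $F-\Sigma$ is connected, and almost every line in any given direction misses $\Sigma$.

Near a regular point $p$, the map $\Psi$ is a homeomorphism onto an open subset of an apartment. It sends the walls through $p$ into the union of the walls through $\Psi(p)$. Both systems of walls cut out $|W|$ chambers, so $\Psi$ matches the germs of chambers bijectively. It then also matches their intersections, and so it induces a simplicial automorphism of the Coxeter complex of $W$. Such an automorphism is realized by an isometry of the sphere, and it permutes the irreducible factors. Call this permutation $\tau_p$. It preserves ranks.

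Let $e\in F_v$ span an edge of a Weyl chamber. We have shown that $\Psi$ sends the germ of $p+\mathbb{R}e$ at any regular point $p$ to the germ of a straight line, parallel to an edge in the factor $\tau_pv$. In a small ball of regular points, segments parallel to $e$ therefore map to straight segments. The directions of the images vary continuously in a finite set, so they are constant. Hence $\tau_p$ is locally constant, and it equals a single permutation $\tau$ on $F-\Sigma$.

For $w\neq v$, the coordinate $\Psi_{\tau w}$ is now constant on each line parallel to $e$ that misses $\Sigma$. By continuity it is constant on every line parallel to $e$. The vectors $e$ span $F_v$, so $\Psi$ splits along $\tau$.
\end{proof}

\begin{lemma}\label{l:tau}
After a null set of good elements is discarded, all limits split along the same permutation $\tau$.
\end{lemma}

\begin{proof}
Fix unit vectors $e_v\in F_v$. Let $\tau_{g,t}(v)$ be a place $w$ that maximizes $d_w\big(\Phi(go),\Phi(g(te_v))\big)$. If the limit of $(g_n,t_n)$ splits along $\sigma$, and if $t_n\leq s_n\leq2t_n$, then $\tau_{g_n,s_n}=\sigma$ for $\omega$-almost all $n$. Arguing by contradiction with Lemma~\ref{l:cone}, we find $t_0(C)$ such that $\tau_{g,s}=\tau_{g,t}$ whenever $g$ is $C$-good and $t_0(C)\leq t\leq s\leq2t$. So for $t\geq t_0(C)$, the map $\tau_{g,t}$ is a permutation $\tau_g$ independent of $t$. The limit of $(g_n,t_n)$ splits along $\tau_{g_n}$ for $\omega$-almost all $n$. It remains to show that $\tau_g$ is almost everywhere constant.

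Suppose that good elements $g$ and $g'$ have the same $v$-coordinate. Then $d(gz,g'z)$ is constant for $z\in F_v$. So the limits of $(g,n)$ and $(g',n)$ agree on $F_v$, and $\tau_g(v)=\tau_{g'}(v)$. If $g$ and $g'$ differ in only one coordinate, then $\tau_g$ and $\tau_{g'}$ agree at all other places, and being permutations they are equal. By Lemma~\ref{l:good} and Fubini's theorem, almost every pair $(g,g')$ is joined by a chain of good elements in which one coordinate changes at a time. So $\tau_g=\tau_{g'}$ for almost every pair.
\end{proof}

From now on, good elements are required to avoid this null set and its left $\Gamma$-translates.

\subsection{From cones to bounded distances}

Fix $v\in S$. For $z\in F_v$, let $\Phi_g(z)\in X_{\tau v}$ be the $\tau v$-coordinate of $\Phi(gz)$. Let $B_t$ be the closed ball of radius $t$ about $o$ in $F_v$.

\begin{lemma}\label{l:morse}
Given $C$ and $\e>0$, there is a number $t_1$ with the following property. If $g$ and $g'$ are $C$-good and have the same $v$-coordinate, and if
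$$t\geq\max\{\,t_1,\;d(\Phi_g(o),\Phi_{g'}(o))\,\},$$
then $\Phi_g(B_t)$ lies in the $\e t$-neighborhood of $\Phi_{g'}(F_v)$.
\end{lemma}

We will pass to limits in this inclusion, so we first note the following. If $\Psi$ is the limit of $(g_n,t_n)$, then the ultralimit of the sets $\Phi_{g_n}(F_v)$ is exactly $\Psi_{\tau v}(F_v)$. Indeed, suppose $d(\Phi_{g_n}(z_n),\Phi_{g_n}(o))=O(t_n)$ while $|z_n|/t_n$ is unbounded. Along a subsequence, the $\tau v$-coordinate of the limit of $(g_n,|z_n|)$ would fail to be injective on $F_v$.

\begin{proof}
We may assume that $\e<1/(8L^4)$. For a fixed pair $g,g'$, the conclusion holds for all large $t$, since \eqref{e:Phi} gives $d(\Phi_g(z),\Phi_{g'}(z))=O(1+\sqrt{|z|})$. So if the lemma is false, then by repeatedly doubling $t$ we find counterexamples $(g_n,g'_n,t_n)$, with $t_n\to\infty$, for which the conclusion holds at $2t_n$.

Let $\Psi,\Psi':F_v\to Z_{\tau v}$ be the $\tau v$-coordinates of the limits of $(g_n,t_n)$ and $(g_n',t_n)$. They map into the same cone, because the two basepoints in $X_{\tau v}$ are within $t_n$ of each other. The set $\Psi(B_2)$ lies within $2\e$ of $\Psi'(F_v)$, while some point $q\in\Psi(B_1)$ is not in $\Psi'(F_v)$.

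Triangulate $\partial B_2$ with mesh at most $\e$. For each vertex $x$ choose $j(x)\in F_v$ with $d(\Psi(x),\Psi'j(x))\leq2\e$, and extend $j$ affinely over simplices. Both $\Psi$ and $\Psi'$ are $L$-bilipschitz, so for all $x\in\partial B_2$,
$$d(\Psi(x),\Psi'j(x))\leq8L^3\e<1/L\leq d(\Psi(x),q).$$
The geodesic homotopy from $\Psi|_{\partial B_2}$ to $\Psi'j$ therefore misses $q$. But $\Psi'j$ is null-homotopic in $\Psi'(F_v)$, which also misses $q$. Since $Z_{\tau v}$ has rank $\dim F_v$, this contradicts (F6b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:split}]
We first show that a bound on $d_v(\gamma o,\gamma'o)$ gives a bound on $d_{\tau v}(\phi(\gamma)o,\phi(\gamma')o)$. Suppose instead that $d_v(\gamma_no,\gamma'_no)$ is bounded while
$$s_n=d_{\tau v}\big(\phi(\gamma_n)o,\phi(\gamma'_n)o\big)\to\infty .$$
Let $h_n\in G_v\leq G_S$ be the $v$-coordinate of $(\gamma'_n)^{-1}\gamma_n$. This sequence is bounded. Fix a compact set $U\subseteq G_S$ of positive measure, and fix $k\in G_v$ with $\partial(kF_v)\cap\partial F_v=\emptyset$. A generic $k$ will do.

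The sets $U$, $Uk$, $h_nU$ and $h_nUk$ all lie in one compact set. If $C$ is large, the elements of that set that are not $C$-good have less than a quarter of the measure of $U$. As $G_S$ is unimodular, we can choose $u_n\in U$ with $u_n$, $u_nk$, $h_nu_n$ and $h_nu_nk$ all $C$-good. Put
$$g_n=\gamma_nu_n,\qquad g'_n=\gamma'_nh_nu_n .$$
These two elements have the same $v$-coordinate. The points $\Phi(g_no)$ and $\Phi(g_nko)$ are boundedly close to $\phi(\gamma_n)o$, and likewise with primes.

Let $\Psi$ and $\Psi'$ be the limits of $(g'_n,2s_n)$ and $(g'_nk,2s_n)$. They map into the same cone. Apply Lemma~\ref{l:morse} to the pairs $(g_n,g'_n)$ and $(g_nk,g'_nk)$, with $t=2s_n$ and every $\e$. It shows that the point $[\phi(\gamma_n)o_{\tau v}]$, which is at distance $1/2$ from the basepoint, lies in both $\Psi_{\tau v}(F_v)$ and $\Psi'_{\tau v}(F_v)$. The other coordinates of $\Psi$ and $\Psi'$ are constant on $F_v$. So $\Psi(F_v)$ and $\Psi'(F_v)$ meet away from the basepoint. But by \eqref{e:Phi}, these sets are the images of the cones of $F_v$ and $kF_v$ under a single bilipschitz embedding, and those cones meet only at the basepoint. This contradiction proves the bound.

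By (F1), $\Gamma o_v$ is coarsely dense in $X_v$. Define $\phi_v(x)=\phi(\gamma)o_{\tau v}$, where $\gamma o_v$ is chosen boundedly close to $x$. By the bound just proved, $\phi_v$ satisfies \eqref{e:split}, and it is coarsely Lipschitz because $X_v$ is geodesic. Its image is coarsely dense because that of $\phi$ is.

Let $\Theta:X\to X$ be the product of the maps $\phi_v$, and build $\Theta'$ in the same way from a quasi-inverse of $\phi$. Some positive power of $\Theta'\Theta$ preserves every factor. This power is equivalent to the identity on $\Gamma o$, hence on each $\Gamma o_v$, hence on each $X_v$. So every $\phi_v$ has a coarsely Lipschitz left inverse up to equivalence, and is therefore a quasi-isometry.
\end{proof}

\end{document}
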